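\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{conj}[lem]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\la}{\mathrm{la}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fg}{\mathfrak{g}}

\title[A short proof of Fu's theorem]{A short proof of Fu's theorem on Banach representations of the quaternion algebra over $\QQ_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fu disproved a conjecture of Dospinescu--Schraen by finding an absolutely irreducible admissible Banach representation of the unit group of the quaternion algebra over $\QQ_p$ whose locally analytic vectors have infinite length and no infinitesimal character. We give a short proof of this theorem, valid for every prime $p$. Apart from the density of locally analytic vectors, the argument is elementary.
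\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{intro}
Consider a connected reductive group over $\RR$ or $\QQ_p$, and the center of the enveloping algebra of its Lie algebra. In the real case, this center acts by scalars on the smooth vectors of every irreducible unitary representation. In the $p$-adic case, the natural objects are the admissible Banach representations of Schneider--Teitelbaum and their locally analytic vectors \cite{ST02}, \cite{ST03}. Dospinescu--Schraen \cite{DS13} proved Schur's lemma for such representations and proposed the following strengthening.

\begin{conj}\label{DS conj}
If $\Pi$ is an absolutely irreducible admissible Banach representation of a $p$-adic reductive group, then $\Pi^\la$ has finite length and admits an infinitesimal character.
\end{conj}

For unitary representations of $\GL_2(\QQ_p)$, the infinitesimal character was obtained by Dospinescu \cite{Dos12}. In general the conjecture is false. Let $D$ be the quaternion division algebra over $\QQ_p$. The next statement is due to Fu \cite[Thm 1.2]{Fu25}, who works with $p \geq 5$. We give a new proof, for all $p$.

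\begin{theorem}\label{main}
Over a suitable finite extension of $\QQ_p$, the group $D^\times$ has an absolutely irreducible admissible unitary Banach representation $V$ for which $V^\la$ has infinite length and has no infinitesimal character.
\end{theorem}

Like Fu's examples, our $V$ has Gelfand--Kirillov dimension $2$. By contrast, an infinitesimal character forces an admissible Banach representation of $D^\times$ to have dimension at most $1$, by Dospinescu--Pa\v{s}k\={u}nas--Schraen \cite{DPS23}. It also forces the locally analytic vectors to have finite length, by recent work of Ding \cite{Din26}.

The construction is Fu's, except that we use the unramified torus in place of a ramified one. Let $E \subset D$ be the unramified quadratic extension of $\QQ_p$, fix $s \in \ZZ_p \setminus \ZZ$, and define a character of $E^\times$ by
\[ \lambda(p^r \zeta u) = \zeta u^s \qquad (r \in \ZZ,\ \zeta \in \mu_{p^2-1},\ u \in 1 + p\cO_E). \]
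Then $V$ is the continuous induction of $\lambda$ from $E^\times$ to $D^\times$. It is easy to write down functions in $V^\la$ with infinitely many different Casimir eigenvalues, so the difficulty is to show that $V$ is irreducible.

Fu first uses the Schur lemma of \cite{DS13} to fix an infinitesimal character. The resulting modules over distribution algebras are decomposed into weight modules for completed enveloping algebras, indexed by small discs. Their lengths are bounded with the theory of Ardakov--Wadsley \cite{AW13}, and they are told apart by estimating the coefficients of group elements in a PBW basis \cite[Prop 4.8, Thm 4.9, Thm 5.2]{Fu25}. We keep two ideas from that proof: one should look for analytic vectors of small support, and different discs are distinguished by the tori that stabilize them. We use none of these tools, and no result of \cite{Fu25}.

Our strategy is as follows. In a nonzero closed subrepresentation, fix a small radius of analyticity and consider the space $B$ of analytic functions supported on a \emph{minimal} union $S$ of discs. By compactness, the norm of such a function is controlled by its derivatives at any single point of $S$. Hence, for every point of $S$, the torus fixing that point has an infinitesimal generator which is power-bounded on $B$. If two of these tori are far apart, a commutator identity bounds the root vectors as well. Then $B$ is finite-dimensional, which contradicts $s \notin \ZZ$. So $S$ is small (Prop \ref{small support}), and irreducibility follows by reduction modulo $p$.

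The finite-dimensionality step is an elementary counterpart, for functions, of the criterion \cite[Prop 9.1]{AW13} that Fu uses. The reduction modulo $p$ is the standard argument with fixed vectors of pro-$p$ groups. For the use of functions with restricted support as topological generators, compare the work of Abe--Herzig \cite{AH23} on principal series.

\section{Notation}
Let $p$ be any prime. Let $K$ be a finite extension of $\QQ_p$ containing $\sqrt{p}$ and the unramified quadratic extension $E$ of $\QQ_p$. We write $\cO$, $\varpi$, $\FF$ for its ring of integers, a uniformizer and its residue field, and we normalize $|p| = p^{-1}$. Recall that $|k!| \geq p^{-k}$.

For a compact $p$-adic Lie group $G$, let $C(G,K)$ be the space of continuous functions with the supremum norm $|\cdot|_\infty$, and let $C^\la(G,K)$ be the subspace of locally analytic functions. The group and its Lie algebra act by
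\[ (gF)(x) = F(xg), \qquad (XF)(x) = \frac{d}{dt} F(x \exp(tX)) \Big|_{t=0}, \]
and the second action is extended $K$-linearly.

A closed $G$-stable subspace $W \subset C(G,K)$ is an admissible Banach representation, because its dual is a quotient of the Iwasawa algebra $K[[G]]$. Its space of locally analytic vectors is $W^\la = W \cap C^\la(G,K)$, which is stable under the Lie algebra. The only deep result we need is the following.

\begin{theorem}[{\cite[Thm 7.1]{ST03}}]\label{density}
In an admissible $K$-Banach representation of a compact $p$-adic Lie group, the locally $\QQ_p$-analytic vectors are dense.
\end{theorem}

\section{The group $D^\times$, its Lie algebra and its analytic functions}\label{quaternion}
Write $D = E \oplus Ej$, where $j^2 = p$ and $ja = \sigma(a)j$ for $a \in E$, with $\sigma$ the nontrivial automorphism of $E$. We regard elements of $D$ as matrices through
\begin{equation}\label{embedding}
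x = a + bj \longmapsto \begin{pmatrix} x_{11} & x_{12} \\ x_{21} & x_{22} \end{pmatrix} = \begin{pmatrix} a & \sqrt{p}\, b \\ \sqrt{p}\, \sigma(b) & \sigma(a) \end{pmatrix}.
\end{equation}
This identifies the Lie algebra $\fg := D \otimes_{\QQ_p} K$ with $M_2(K)$. Put
\[ h = \begin{pmatrix} 1 & 0 \\ 0 & -1 \end{pmatrix}, \quad e = \begin{pmatrix} 0 & 1 \\ 0 & 0 \end{pmatrix}, \quad f = \begin{pmatrix} 0 & 0 \\ 1 & 0 \end{pmatrix}. \]
In $\det x = a\sigma(a) - p\,b\sigma(b)$ the two terms, if nonzero, have valuations of different parity. So the absolute value $|x| = |\det x|^{1/2}$ of $D$ equals $\max(|a|,|bj|)$, which is the largest absolute value of an entry of $x$. Therefore $\cO_D \subset M_2(\cO)$ and $D^\times \subset K^\times \GL_2(\cO)$. In particular, conjugation by $D^\times$ preserves $M_2(\cO)$.

We work with the compact groups
\[ G := D^\times / p^{\ZZ}, \qquad T := E^\times / p^\ZZ = \cO_E^\times, \qquad G_m := 1 + p^m \cO_D \quad (m \geq 1). \]
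The $G_m$ are open normal pro-$p$ subgroups of $G$. For $X \in \fg$ and $x \in G$, set $X_x := x^{-1} X x$. The next lemma is where we use that $T$ is not split: a conjugate of $h$ cannot be close to one of the two Borel subalgebras containing $h$ without being close to the other.

\begin{lem}\label{conjugate}
If $y \in G$ lies outside $TG_m \cup TjG_m$, then $h_y = \alpha h + \beta e + \gamma f$ with $|\beta| = |\gamma| > p^{-m-1}$.
\end{lem}
\begin{proof}
Represent $y$ by $a + bj$. Multiplying matrices gives $\beta = 2y_{12}y_{22}/\det y$ and $\gamma = -2y_{11}y_{21}/\det y$, so
\[ |\beta| = |\gamma| = |2| \cdot \frac{\min(|a|,|bj|)}{\max(|a|,|bj|)}. \]
If the fraction were at most $p^{-m}$, we would have either $y = a(1 + a^{-1}bj) \in TG_m$ or $y = bj(1 + (bj)^{-1}a) \in TjG_m$.
\end{proof}

For $m \geq 2$ the exponential is a bijection $p^m\cO_D \to G_m$. Let $C^\an_m$ be the space of functions $F : G \to K$ such that, for each $x \in G$, the map $X \mapsto F(x \exp X)$ on $p^m \cO_D \cong \ZZ_p^4$ is given by a power series whose coefficients tend to $0$. This is the usual Banach space of functions analytic on the cosets of $G_m$, a finite product of Tate algebras. It is $G$-stable, $\fg$ acts on it by bounded operators, and its norm dominates $|\cdot|_\infty$. The increasing union of the $C^\an_m$ is $C^\la(G,K)$. The power series is given by Taylor's formula
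\begin{equation}\label{taylor}
F(x \exp X) = \sum_{k \geq 0} \frac{(X^k F)(x)}{k!} \qquad (F \in C^\an_m,\ X \in p^m\cO_D).
\end{equation}

Given $n \geq 1$, put $L := p^n M_2(\cO) \subset \fg$. For $F \in C^\la(G,K)$ and $x \in G$, define
\[ \|F\|_x := \sup_{k \geq 0} \ \sup_{X_1, \dots, X_k \in L} |(X_1 \cdots X_k F)(x)|, \qquad \|F\| := \sup_{x \in G} \|F\|_x, \]
where the dependence on $n$ is left out of the notation. Since $|K^\times|$ is discrete, these suprema are attained whenever they are finite. By definition,
\begin{equation}\label{contract}
\|XF\|_x \leq \|F\|_x \qquad (X \in L).
\end{equation}
Let $A_n := \{ F \in C^\an_{n+2} \mid \|F\| < \infty \}$.

\begin{lem}\label{An}
The spaces $A_n$ have the following properties.
\begin{enumerate}
\item $A_n$ is stable under $\fg$ and $G$. Each locally analytic function lies in $A_n$ for all large $n$.
\item If $F \in A_n$ and $x \in G$, then $|F| \leq \|F\|_x$ on $xG_{n+2}$.
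\item The ball $\{F \in A_n \mid \|F\| \leq 1\}$ is compact in $C(G,K)$.
\end{enumerate}
\end{lem}
\begin{proof}
Stability follows from (\ref{contract}) and from the equality $\|gF\|_x = \|F\|_{xg}$, which holds because $G$ normalizes $L$. Let $F \in C^\an_m$. For all large $n$, the elements of $L$ act on $C^\an_m$ with norm at most $1$, and then $F \in A_n$. This proves (1).

We have $p^{n+2}\cO_D \subset p^2 L$. By (\ref{taylor}), the coefficients in degree $k$ of the power series of $F \in A_n$ on $xG_{n+2}$ therefore have absolute value at most
\[ |p^{2k}/k!| \cdot \|F\|_x \leq p^{-k} \|F\|_x. \]
This gives (2). As $\cO$ is compact, it also shows that the ball in (3) lies in a compact subset of $C^\an_{n+2}$. The ball is closed in $C^\an_{n+2}$, since the functionals $F \mapsto (X_1 \cdots X_k F)(x)$ are continuous. So it is compact in $C^\an_{n+2}$, and hence in $C(G,K)$.
\end{proof}

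\section{Analytic vectors of minimal support}\label{support}
Let $\lambda : T \to \cO^\times$ be a character such that $\lambda(u) = u^s$ for $u$ near $1$, where $s \in \ZZ_p \setminus \ZZ$. We study the closed subrepresentation
\[ V_\lambda := \{ F \in C(G,K) \mid F(tx) = \lambda(t)F(x) \text{ for all } t \in T,\ x \in G \} \]
of $C(G,K)$. By (\ref{contract}), an element of $M_2(\cO)$ multiplies $\|\cdot\|_x$ by at most $p^n$. For the torus fixing the point $Tx$, there is a bound independent of $n$.

\begin{lem}\label{torus}
Let $Z = \operatorname{diag}(z_1,z_2) \in M_2(\cO)$, $x \in G$ and $F \in V_\lambda \cap A_n$. Then
\[ (Z_x F)(x) = s z_1 F(x) \qquad \text{and} \qquad \|Z_x F\|_x \leq \|F\|_x. \]
\end{lem}
\begin{proof}
For $Z \in E$, the first formula is obtained by differentiating $F(x \exp(tZ_x)) = \lambda(\exp(tZ))F(x)$. It extends to all diagonal $Z$ by $K$-linearity. For $X_1, \dots, X_k \in L$, we have
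\[ X_1 \cdots X_k Z_x F = Z_x X_1 \cdots X_k F + \sum_{i=1}^k X_1 \cdots [X_i, Z_x] \cdots X_k F. \]
Evaluate at $x$. The first term on the right has absolute value at most $\|F\|_x$, by the first formula applied to $X_1 \cdots X_k F$. So do the others, because $[X_i, Z_x] \in L$.
\end{proof}

\begin{prop}\label{small support}
Let $W \subset V_\lambda$ be a nonzero closed subrepresentation and let $m \geq 1$. Then $W$ contains a nonzero function vanishing outside $TG_m \cup TjG_m$.
\end{prop}
\begin{proof}
By Thm \ref{density} and Lem \ref{An}(1), there is $n \geq m+5$ with $W \cap A_n \neq 0$. Call the sets $TxG_{n+2}$ \emph{discs}. They form a finite partition of $G$ into open sets, and right translation permutes them. Choose a union of discs $S$, minimal for inclusion, such that
\[ B := \{ F \in W \cap A_n \mid F = 0 \text{ outside } S \} \]
is nonzero. After a translation we may assume $1 \in S$. The space $B$ is stable under $\fg$. Suppose that $S$ contains a point $y \notin TG_m \cup TjG_m$. We will reach a contradiction, which proves the proposition.

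\smallskip
\emph{Step 1. For each $x \in S$, the seminorm $\|\cdot\|_x$ is equivalent to $\|\cdot\|$ on $B$.}

If not, there are $F_\nu \in B$ with $\|F_\nu\| = 1$ and $\|F_\nu\|_x \to 0$. Replacing each $F_\nu$ by a suitable $X_1 \cdots X_k F_\nu$ with $X_i \in L$, and using (\ref{contract}), we can arrange in addition that $|F_\nu|_\infty = 1$. By Lem \ref{An}(3), a subsequence converges uniformly to some $F \in A_n$. Then $|F|_\infty = 1$, and $F \in B$ because $W$ is closed. By Lem \ref{An}(2), $F$ vanishes on $xG_{n+2}$, and hence on the disc containing $x$. This contradicts the minimality of $S$.

\smallskip
From now on we equip $B$ with the norm $\|\cdot\|_1$ attached to the point $1 \in S$, and we write $\|\cdot\|_\op$ for the operator norm.

\smallskip
\emph{Step 2. The powers of $p^n e$ and of $p^n f$ tend to $0$ in operator norm.}

Lem \ref{torus} at the point $1$ gives $\|h\|_\op \leq 1$. At the point $y$ it gives $\|h_y^k F\|_y \leq \|F\|_y$. So by Step 1 there is a constant $C$ with $\|h_y^k\|_\op \leq C$ for all $k$.

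Write $h_y = \alpha h + \beta e + \gamma f$. In $U(\fg)$, the element $h_y^k$ is a sum of components on which $\ad h$ acts by $2i$, for $-k \leq i \leq k$. The component with $i = k$ is $\beta^k e^k$. Hence
\[ \Big( \prod_{i=-k}^{k-1} (\ad h - 2i) \Big) (h_y^k) = 4^k (2k)! \, \beta^k e^k. \]
Since $\|h\|_\op \leq 1$, applying $\ad h - 2i$ does not increase operator norms. So the right side has operator norm at most $C$. As $|4^k (2k)!| \geq p^{-4k}$, we get
\begin{equation}\label{root bound}
\|(p^n e)^k\|_\op \leq C \left( p^{4-n}/|\beta| \right)^k.
\end{equation}
By Lem \ref{conjugate} we have $p^{4-n}/|\beta| < p^{m+5-n} \leq 1$, so this tends to $0$. Isolating the component $\gamma^k f^k$ instead gives the same bound for $p^n f$.

\smallskip
\emph{Step 3. The space $B$ is finite-dimensional.}

Let $B^\circ$ be the unit ball of $B$. By (\ref{contract}), $L$ acts on $B^\circ/\varpi B^\circ$. The diagonal elements of $L$ act by zero, by Lem \ref{torus}. In particular $[p^n e, p^n f] = p^{2n}h$ acts by zero, so $p^n e$ and $p^n f$ act by commuting operators, which are nilpotent by Step 2. Thus there is $r$ such that every product of at least $r$ elements of $L$ has operator norm less than $1$ on $B$.

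For $0 \neq F \in B$, the supremum defining $\|F\|_1 > 0$ is therefore attained with $k < r$. So the functionals $F \mapsto (X_1 \cdots X_k F)(1)$ with $k < r$ separate the elements of $B$. They span a finite-dimensional space, and so $\dim_K B < \infty$.

\smallskip
Finally, evaluation at $1$ is a nonzero functional on $B$, because $B$ is $\fg$-stable and $\|\cdot\|_1$ is a norm on it. By Lem \ref{torus} we have $(hF)(1) = sF(1)$. Hence $s$ is an eigenvalue of $h$ on the finite-dimensional $\mathfrak{sl}_2$-module $B$. Such eigenvalues are integers, while $s \notin \ZZ$.
\end{proof}

\section{Construction of the counterexample}\label{construction}
Fix $s \in \ZZ_p \setminus \ZZ$. On $T = \mu_{p^2-1} \times (1 + p\cO_E)$, define $\lambda(\zeta u) := \zeta u^s$, and let $V := V_\lambda$. We regard $V$ as a representation of $D^\times$ on which $p$ acts trivially. It is unitary and admissible, being a closed subrepresentation of $C(G,K)$.

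\begin{theorem}\label{irreducible}
The representation $V$ is absolutely irreducible.
\end{theorem}
\begin{proof}
The construction commutes with finite extensions of $K$, so it is enough to prove irreducibility. Let $W \subset V$ be a nonzero closed subrepresentation, and let $W^\circ \subset V^\circ$ be the unit balls for $|\cdot|_\infty$. Let $\bar\lambda$ be the reduction of $\lambda$ modulo $\varpi$, and let $\overline{V}$ be the space of locally constant functions $\phi : G \to \FF$ with $\phi(tx) = \bar\lambda(t)\phi(x)$ for $t \in T$. Reduction of values is a $G$-equivariant map $V^\circ \to \overline{V}$ with kernel $\varpi V^\circ$. Let $\overline{W}$ be the image of $W^\circ$.

Fix $m \geq 1$. Since $\bar\lambda$ is trivial on $T \cap G_m$, for each $x \in G$ there is a unique $\phi_x \in \overline{V}^{G_m}$ with support $TxG_m$ and $\phi_x(x) = 1$. These functions span $\overline{V}^{G_m}$, and $G$ permutes them transitively.

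Scale the function given by Prop \ref{small support} to have supremum norm $1$, and reduce it. We see that the functions in $\overline{W}$ vanishing outside $TG_m \cup TjG_m$ form a nonzero space. This space is a smooth representation of the pro-$p$ group $G_m$ in characteristic $p$, so it contains a nonzero fixed vector $c\phi_1 + c'\phi_j$. A generator $\zeta$ of $\mu_{p^2-1} \subset T$ acts on $\phi_1$ by the scalar $\zeta$. It acts on $\phi_j$ by the scalar $\zeta^p$, because $j\zeta = \zeta^p j$. These scalars are distinct in $\FF$, so $\overline{W}$ contains $\phi_1$ or $\phi_j$. It therefore contains all of $\overline{V}^{G_m}$.

As $m$ was arbitrary, $\overline{W} = \overline{V}$, and so $V^\circ = W^\circ + \varpi V^\circ$. Iterating this equality shows that $W$ is dense in $V$. Hence $W = V$.
\end{proof}

\begin{prop}\label{casimir}
The Casimir element $\Delta := h^2 + 2h + 4fe$ has infinitely many eigenvalues on $V^\la$.
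\end{prop}
\begin{proof}
For $k \geq 0$, define a function on the open subgroup $\cO_D^\times \subset G$ by
\[ F_k(x) := \lambda(x_{11}) \left( \frac{x_{11}x_{21}}{\det x} \right)^k, \]
and extend it by zero to $G$. Here $x_{11} \in \cO_E^\times = T$. Replacing $x$ by $tx$, with $t \in T$, multiplies $x_{11}$, $x_{21}$ and $\det x$ by $t$, $\sigma(t)$ and $t\sigma(t)$. Thus $F_k$ is a nonzero element of $V^\la$.

An element $X \in \fg$ acts as a derivation which sends each entry of $x$ to the corresponding entry of $xX$. So $e$ kills $x_{11}$, $x_{21}$ and $\det x$, while $h$ fixes $x_{11}$ and $x_{21}$ and kills $\det x$. Since $\lambda(u) = u^s$ near $1$, the chain rule gives $eF_k = 0$ and $hF_k = (s+2k)F_k$. Hence
\[ \Delta F_k = c_k F_k, \qquad c_k := (s+2k+1)^2 - 1. \]
The $c_k$ are pairwise distinct because $s \notin \ZZ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The admissible unitary representation $V$ is absolutely irreducible by Thm \ref{irreducible}. By Prop \ref{casimir}, the central element $\Delta \in U(\fg)$ does not act on $V^\la$ by a scalar, so there is no infinitesimal character. Moreover, $\Delta$ is fixed by the adjoint action of $\GL_2(K)$, so it acts on $V^\la$ as a continuous $D^\times$-equivariant operator. The kernels of
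\[ (\Delta - c_0)(\Delta - c_1) \cdots (\Delta - c_k), \qquad k \geq 0, \]
therefore form an increasing chain of closed subrepresentations of $V^\la$. The $k$-th one contains $F_k$ but not $F_{k+1}$. Hence $V^\la$ has infinite length.
\end{proof}

\begin{rem}
The proof of Thm \ref{irreducible} shows that $V^\circ/\varpi V^\circ = \overline{V}$, and that the $G_m$-invariants of this space have dimension $[G : TG_m] = 2p^{2m}$. So $V$ has Gelfand--Kirillov dimension $2$.
\end{rem}

\begin{rem}
The same proof gives the irreducibility statement \cite[Cor 5.8]{Fu25}, and thus by duality the simple Iwasawa modules of that paper. There $p$ is odd, $E = \QQ_p(\sqrt{p})$, $j^2 = \iota$ is a nonsquare unit, $G = 1 + p\cO_D$ and $T = G \cap E^\times$, and $\lambda$ is any continuous character of $T$ with $d\lambda(h) \notin \ZZ$. Three changes are needed.

First, replace $\sqrt{p}$ by $\sqrt{\iota}$ in (\ref{embedding}). The equality $|x| = \max(|a|,|bj|)$ still holds, because norms of units of $E$ are squares modulo $p$.

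Second, in Lem \ref{torus} the scalar $sz_1$ becomes $d\lambda(Z)$, and the inequality acquires a factor $\kappa \geq 1$ depending only on $\lambda$. This multiplies the right side of (\ref{root bound}) by $\kappa^{3k}$. Steps 2 and 3 then go through once $n$ is chosen with $p^n \geq \kappa^3 p^{m+5}$.

Third, the coset $TjG_m$ does not meet $G$, so the fixed vector in the proof of Thm \ref{irreducible} is already a multiple of $\phi_1$.
\end{rem}

\end{document}
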